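\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\operatorname{Cliff}(C)}
\newcommand{\Clt}{\operatorname{Cliff}_2(C)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title[Stable bundles on Petri curves]{Stable bundles of minimal degree\\ on Petri curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14H51, 14J28}
\keywords{Stable bundles, Brill-Noether loci, Petri curves, Clifford index}

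\begin{abstract}
Grzegorczyk, Mercat and Newstead gave a geometric criterion for a curve to carry a stable bundle of rank $2$ with $4$ sections whose degree equals the known lower bound, and found Petri curves of genus $10$ which satisfy it. We extend the criterion to bundles of rank $n$ with $n+s$ sections. For every $g>ns$, we prove that the least degree of such a bundle, over all Petri curves of genus $g$, is exactly $g+ns-\left[\frac{g}{ns+1}\right]$. In every rank, we determine which Brill-Noether loci of degree at most $2g-2$ with more sections than the rank are non-empty on some Petri curve. In rank $2$ this settles the problem in all degrees. In particular, Mercat's conjecture in rank $2$ fails on some Petri curve of genus $g$ if and only if $g=11$, $g=13$ or $g\ge15$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
As far as the existence of special line bundles is concerned, all Petri curves of a given genus behave alike. This is no longer so in rank $2$. Building on work of C.~Voisin \cite{Voi}, I.~Grzegorczyk, V.~Mercat and P.~E.~Newstead showed that some Petri curves of genus $10$ carry a stable bundle of rank $2$ and degree $12$ with $4$ sections, while the general curve does not \cite[Theorem 4.1]{GMN}. No smaller degree can occur on a Petri curve of this genus. They deduced this from a criterion, in terms of quadrics in $\PP^4$, for a lower bound on the degree to be attained \cite[Theorem 3.2]{GMN}. Already in genus $11$ they left open whether a Petri curve can attain the bound \cite[Remark 5.4 and section 7]{GMN}.

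Later work has gone in two directions. On a general curve, stable bundles of rank $2$ with $4$ sections exist in all degrees $d\ge g+3$ when $g\ge3$ \cite{T,FO}, and B.~Bakker and G.~Farkas \cite{BF} proved Mercat's conjecture $\Clt=\Cl$. On the other hand, Farkas and A.~Ortega \cite{FO} and H.~Lange and Newstead \cite{LN2} found curves of maximal Clifford index, on K3 surfaces of Picard number $2$, for which the conjecture fails. Lange and Newstead asked whether it holds for all Petri curves \cite[Question 4.2]{LN2}. Our aim is to find the exact bound for Petri curves, with no restriction to rank $2$ or to $4$ sections.

We first fix notation. Let $C$ be a smooth irreducible complex projective curve of genus $g\ge2$ with canonical bundle $K$. We write $d_E$ for the degree of a bundle $E$, and $B(n,d,k)$ for the locus of stable bundles of rank $n$ and degree $d$ with $h^0\ge k$. The {\em gonality sequence}
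$$d_r:=\min\{d_A\;|\;A\mbox{ a line bundle with }h^0(A)\ge r+1\}\qquad(r\ge1)$$
is strictly increasing. Every $M\in B(1,d_r,r+1)$ is generated with $h^0(M)=r+1$, and so defines a morphism $\phi_M:C\to\PP^r$. The curve is {\em Petri} if $H^0(A)\otimes H^0(K\otimes A^*)\to H^0(K)$ is injective for all line bundles $A$. In that case
\begin{equation}\label{dr}
d_r=g+r-\left[\frac{g}{r+1}\right].
\end{equation}
For $g\ge4$, $\Clt$ is the minimum of $\frac12d_E-h^0(E)+2$ over the semistable bundles $E$ of rank $2$ with $h^0(E)\ge4$ and $d_E\le2g-2$.

The contents of the paper are as follows. A lemma of K.~Paranjape and S.~Ramanan \cite{PR} gives $d_E\ge d_{ns}$ for a bundle of rank $n$ with $n+s$ sections, provided that no proper subbundle has more sections than its rank. In section \ref{bound} we remove this proviso for stable bundles on Petri curves of genus $g>ns$. In section \ref{crit} we obtain a criterion for equality. It involves the {\em regular sections} of the Grassmannian $\Gr(n,n+s)$, which are certain linear sections lying in $\PP^{ns}$. For $n=s=2$ they are the smooth quadrics in $\PP^4$.

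\medskip
\noindent{\bf Theorem \ref{criterion}.} {\em Let $n\ge2$, $s\ge1$. Suppose that either
\begin{itemize}
\item[(a)] $d_{ns}\le2d_1$ and $\frac{d_{ms}}m>\frac{d_{ns}}n$ for $1\le m<n$, or
\item[(b)] $C$ is Petri and $g\ge2ns+2$.
\end{itemize}
Then $B(n,d_{ns},n+s)\ne\emptyset$ if and only if, for some $M\in B(1,d_{ns},ns+1)$, the curve $\phi_M(C)$ lies on a regular section of $\Gr(n,n+s)$.}
\medskip

The case $n=s=2$ contains \cite[Theorem 3.2]{GMN} and also covers $d_4=2d_1$, where that theorem gives only one implication. After some preparation on K3 surfaces in section \ref{k3}, we prove in section \ref{petri} the two main results. The first says that the bound is always attained.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Let $n\ge2$, $s\ge1$ and $g>ns$.
\begin{itemize}
\item[(i)] On every Petri curve of genus $g$, $B(n,d,n+s)=\emptyset$ for $d<g+ns-\left[\frac g{ns+1}\right]$.
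\item[(ii)] There is a Petri curve of genus $g$ on which $B(n,d,n+s)\ne\emptyset$ for all $d\ge g+ns-\left[\frac g{ns+1}\right]$.
\end{itemize}}
\medskip

The second has no hypothesis relating $g$ to $n$ and $s$.

\medskip
\noindent{\bf Theorem \ref{main2}.} {\em Let $g\ge2$, $n\ge2$, $s\ge1$ and $d\le2g-2$. There is a Petri curve of genus $g$ with $B(n,d,n+s)\ne\emptyset$ if and only if either
\begin{itemize}
\item[(a)] $d\ge g+ns-\left[\frac g{ns+1}\right]$, or
\item[(b)] $d=2g-2$, $g=ns\ne4$ and $s\ge2$.
\end{itemize}}
\medskip

In section \ref{rank2} we return to rank $2$, where Serre duality makes the answer complete (Corollary \ref{allk}). We answer the questions of \cite{GMN} and \cite{LN2} mentioned above by computing the least value of $\Clt$ on Petri curves (Corollary \ref{cliff}). We also show that, for $g\ge10$, every integer between $d_4$ and $g+2$ is the exact threshold for the non-emptiness of $B(2,d,4)$ on some Petri curve (Theorem \ref{threshold}). We do not solve the problem when $n\ge3$, $ns\ge g$ and $d>2g-2$.

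The case $s=1$ is largely known (see \cite{BBN}) and is included for uniformity. The bundles in Theorem \ref{main2}(b) are those of Voisin \cite{Voi} and S.~Mukai \cite{Mu}, and their stability is known in many cases (see \cite{Voi,Fe}).

\section{Bundles of rank $n$ with $n+s$ sections}\label{bound}
By a {\em pair of type $(n,s)$} we mean a bundle $E$ of rank $n\ge1$ with a subspace $V\subset H^0(E)$ of dimension $n+s$, where $s\ge1$. We call $s$ the {\em excess} of the pair. For a subbundle $N\subset E$, put
$$V_N:=V\cap H^0(N),\qquad\eps(N):=\dim V_N-\rk N.$$
We always equip $N$ with $V_N$, and $E/N$ with $V/V_N$. The pair is
\begin{itemize}
\item {\em regular} if $\eps(N)\le0$ for every subbundle $N\ne E$;
\item {\em tight} if $\eps(N)<s$ for every subbundle $N\ne E$.
\end{itemize}
Regular pairs are tight, and the two notions agree when $s=1$. Regularity means that any $n$ linearly independent elements of $V$ generate $E$ generically. Equivalently, the kernel of
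$$\lambda:\textstyle\bigwedge^nV\longrightarrow H^0(\det E)$$
contains no non-zero decomposable vector.

\begin{lemma}[{\cite[Lemma 3.9]{PR}}]\label{pr}
If $(E,V)$ is regular of type $(n,s)$, then $\lambda$ has rank at least $ns+1$. In particular $d_E\ge d_{ns}$.
\end{lemma}
\begin{proof}
The linear space $\PP(\ker\lambda)$ misses a projective variety of dimension $ns$, namely the Grassmannian of decomposable vectors.
\end{proof}

\begin{lemma}\label{split}
Let $(E,V)$ be tight of type $(n,s)$.
\begin{itemize}
\item[(i)] For every subbundle $N\ne E$, the quotient $E/N$ is tight of excess $s-\eps(N)$.
\item[(ii)] If $(E,V)$ is not regular, it has a regular subbundle $N$ of type $(n_1,s_1)$ with $E/N$ tight of type $(n_2,s_2)$, where $n_1+n_2=n$ and $s_1+s_2=s$. The integers $u=n_1s_1+1$ and $w=n_2s_2+1$ satisfy $uw\ge ns$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) holds because $\eps(N'/N)=\eps(N')-\eps(N)$ for $N\subset N'\subset E$. For (ii), take $N$ of least rank with $\eps(N)>0$, and note that
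$$uw-ns=(n_1s_2-1)(n_2s_1-1)\ge0.\qedhere$$
\end{proof}

For the rest of this section, $C$ is a Petri curve. Define
$$b(r):=\begin{cases}d_r&\mbox{if }1\le r<g,\\ 2g-2&\mbox{if }r=g,\\ 2g-1&\mbox{if }r>g.\end{cases}$$
By \eqref{dr}, $b$ is non-decreasing and $b(r)\le d_r$.

\begin{lemma}\label{num}
Let $u,w\ge2$. Then $d_{u-1}+d_{w-1}\ge b(uw)$, unless $u=w=2$ and $g\in\{6,8\}$. The inequality is strict if $g\ge2uw+2$ and $(u,w)\ne(2,2)$.
\end{lemma}
\begin{proof}
Put $j=g-uw$. By \eqref{dr},
$$d_{u-1}+d_{w-1}=2g-2-\left[\frac ju\right]-\left[\frac jw\right].$$
This proves the lemma for $j\le0$. For $j>0$ it gives
$$d_{u-1}+d_{w-1}-b(uw)=\left(j-\left[\frac ju\right]-\left[\frac jw\right]\right)+\left[\frac g{uw+1}\right]-2.$$
The first term is at least $1$, unless $u=w=2$ and $g$ is even, when it is $0$. The second is at least $1$, and at least $2$ if $g\ge2uw+2$.
\end{proof}

We call a pair {\em exceptional} if $g\in\{6,8\}$, its type is $(2,2)$, and its bundle is strictly semistable of degree $g+2$.

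\begin{proposition}\label{tight}
A tight pair $(E,V)$ of type $(n,s)$ is exceptional or satisfies $d_E\ge b(ns)$.
\end{proposition}
\begin{proof}
We use induction on $n$. Regular pairs, which include those of rank $1$, are covered by Lemma \ref{pr}. Otherwise take $N$ as in Lemma \ref{split}(ii), so that $d_N\ge d_{u-1}\ge d_1$. If $E/N$ is exceptional, then $d_E\ge\frac32(g+2)\ge2g-1$. If it is not exceptional and $n_2s_2\ge g$, then $d_E\ge d_1+2g-2$. In both cases $d_E\ge b(ns)$.

In the remaining case $d_E\ge d_{u-1}+d_{w-1}$. By Lemma \ref{num}, this is at least $b(uw)\ge b(ns)$, unless $u=w=2$ and $g\in\{6,8\}$. Then $n=s=2$ and $b(4)=g+3=2d_1+1$. So the inequality can fail only if $N$ and $E/N$ both have degree $d_1$, which makes the pair exceptional.
\end{proof}

To compare different ranks, put $f(r):=r+\frac{gr}{r+1}$. Then $d_r=\lceil f(r)\rceil$, and $f(r)/r$ is strictly decreasing.

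\begin{proposition}\label{lower}
If $E\in B(n,d,n+s)$ with $s\ge1$, then $d\ge b(ns)$. If moreover $s=1$ and $n=g$, then $d\ge2g$.
\end{proposition}
\begin{proof}
Choose $V\subset H^0(E)$ of dimension $n+s$. If $(E,V)$ is tight, apply Proposition \ref{tight} for the first assertion and Lemma \ref{pr} for the second.

Otherwise, let $N$ be a subbundle of least rank $m<n$ with $\eps(N)\ge s$. It is tight, and $d>\frac nmd_N$. We apply Proposition \ref{tight} to $N$. If $d_N\ge d_{ms}$, then $d>\frac nmf(ms)>f(ns)$, so $d\ge d_{ns}$. This always applies when $s=1$ and $n=g$, because $m<g$ and exceptional pairs have degree $g+2>d_2$. If $d_N<d_{ms}$, there are two possibilities. Either $N$ is exceptional and $d>\frac32(g+2)\ge2g-1$, or $ms\ge g$ and $d>d_N\ge2g-2$. In both cases $d\ge b(ns)$.
\end{proof}

We next show that a regular pair of degree $d_{ns}$ is stable by a margin large enough to produce stable bundles in all higher degrees.

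\begin{lemma}\label{margin}
If $1\le m<n$, $s\ge1$ and $g>ns$, then
$$nd_{ms}-md_{ns}\ge m(n-m).$$
Equality is possible only for $s=1$, $m=n-1$ and $g=2n$.
\end{lemma}
\begin{proof}
Put $x=\frac g{ns+1}\ge1$ and $\kappa=\frac{ns^2}{ms+1}\ge1$. We have
$$nf(ms)-mf(ns)=m(n-m)\kappa x,\qquad d_{ns}=f(ns)+x-[x].$$
Hence
$$nd_{ms}-md_{ns}\ge m\big(((n-m)\kappa-1)x+[x]\big)\ge m(n-m)\kappa\ge m(n-m).$$
Equality throughout requires $\kappa=1$, that is, $s=1$ and $m=n-1$. It also requires $d_{n-1}=f(n-1)$ and $[x]=1$. Thus $n$ divides $g$ and $n+1\le g\le2n+1$, so $g=2n$.
\end{proof}

\begin{proposition}\label{alld}
Let $n\ge2$ and $g>ns$, and let $(E,V)$ be a regular pair of type $(n,s)$ and degree $d_{ns}$. For every $d\ge d_{ns}$, $E$ is a subsheaf of a stable bundle of rank $n$ and degree $d$.
\end{proposition}
\begin{proof}
Let $Q=E/N$ be a quotient bundle of rank $m$, $0<m<n$. By Lemma \ref{split}(i), it is tight of excess at least $s$. We claim that
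\begin{equation}\label{eqmargin}
nd_Q-md_E\ge m(n-m),
\end{equation}
with equality only if $s=1$, $m=n-1$, $g=2n$, $d_Q=d_{n-1}$ and $Q$ is not exceptional. If $Q$ is not exceptional, then $d_Q\ge d_{ms}$ and Lemma \ref{margin} applies. If $Q$ is exceptional and $s=1$, the same lemma applies, since $d_Q=g+2>d_2$. If $Q$ is exceptional and $s=2$, then $n=3$, $g=8$, $d_E=13$ and $d_Q=10$, and \eqref{eqmargin} is strict.

Since we can tensor by effective line bundles, it is enough to treat $d=d_E+t$ with $0\le t<n$. Fix $y\in C$ and choose $E\subset E'\subset E(y)$ with $d_{E'}=d_E+t$. Let $Q'=E'/N'$ be a quotient bundle of rank $m$, $0<m<n$, and put $N=N'\cap E$, $Q=E/N$. As $N'\subset N(y)$, the length of $N'/N$ is at most $\min\{t,n-m\}$. Therefore
\begin{align*}
nd_{Q'}-md_{E'}&\ge nd_Q-md_E+n\max\{0,t-n+m\}-mt\\
&\ge nd_Q-md_E-m(n-m),
\end{align*}
and the second inequality is strict unless $t=n-m$. So $Q'$ can contradict the stability of $E'$ only if \eqref{eqmargin} is an equality, $t=1$ and $N'\ne N$.

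In this case $E'$ is determined by a line in the fibre $E_y$, and $N'\ne N$ means that this line is $N_y$. It therefore suffices to show that only finitely many $N$ give equality in \eqref{eqmargin}. For such $N$ we have $d_Q=3n-3$ and $d_N=2$. The excess of $Q$ is $1$, since $b(2n-2)>d_{n-1}$. So $N$ contains a non-zero section $\sigma\in V$, and $\det Q\in B(1,3n-3,n)$ by Lemma \ref{pr}. This locus has Brill-Noether number $0$, so it is finite. As $d_1=n+1>2$, there are only finitely many possibilities for the divisor of zeros of $\sigma$. Finally, Lemma \ref{pr}, applied to the subsheaf generated by $V$, shows that $V$ generates $E$. Since $\dim V=n+1$, any one zero of $\sigma$ determines $\sigma$ up to a scalar, and hence determines $N$.
\end{proof}

\section{Bundles of degree $d_{ns}$}\label{crit}
In this section $C$ is again an arbitrary curve. Let $V$ be a vector space of dimension $n+s$, and let $\Gr(n,n+s)\subset\PP(\bigwedge^nV^*)$ be the Grassmannian of its $n$-dimensional quotients. Let $\Lambda$ be a linear subspace of dimension $ns$ which lies in none of the hyperplanes defined by decomposable vectors of $\bigwedge^nV$. The image of $\Gr(n,n+s)\cap\Lambda$ under any isomorphism $\Lambda\cong\PP^{ns}$ is called a {\em regular section} of $\Gr(n,n+s)$. A general $\Lambda$ satisfies the condition. For $n=s=2$, the condition says that $\Lambda$ is not tangent to the Pl\"ucker quadric.

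\begin{lemma}\label{dictionary}
There is a regular pair of type $(n,s)$ and degree $d_{ns}$ if and only if, for some $M\in B(1,d_{ns},ns+1)$, the curve $\phi_M(C)$ lies on a regular section of $\Gr(n,n+s)$.
\end{lemma}
\begin{proof}
Let $(E,V)$ be such a pair and put $M=\det E$. The subsheaf generated by $V$ is also regular of type $(n,s)$, so it equals $E$ by Lemma \ref{pr}. The same lemma shows that $M\in B(1,d_{ns},ns+1)$ and that $\lambda$ is surjective. Thus the morphism $C\to\Gr(n,n+s)$ is $\phi_M$ followed by a linear embedding of $\PP^{ns}$. The linear forms vanishing on this $\PP^{ns}$ are the elements of $\ker\lambda$, so the section is regular.

Conversely, let $E$ be the pull-back of the universal quotient bundle. Then $\det E\cong M$, and $\lambda$ is the restriction of linear forms to $\Lambda$. So $\lambda$ kills no non-zero decomposable vector. It follows that $V\to H^0(E)$ is injective and that $(E,V)$ is regular.
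\end{proof}

\begin{theorem}\label{criterion}
Let $n\ge2$, $s\ge1$. Suppose that either
\begin{itemize}
\item[(a)] $d_{ns}\le2d_1$ and $\frac{d_{ms}}m>\frac{d_{ns}}n$ for $1\le m<n$, or
\item[(b)] $C$ is Petri and $g\ge2ns+2$.
\end{itemize}
Then $B(n,d_{ns},n+s)\ne\emptyset$ if and only if, for some $M\in B(1,d_{ns},ns+1)$, the curve $\phi_M(C)$ lies on a regular section of $\Gr(n,n+s)$.
\end{theorem}
\begin{proof}
We first check two assertions.
\begin{itemize}
\item[(1)] A tight pair of rank $m<n$ and excess at least $s$ has slope greater than $d_{ns}/n$.
\item[(2)] A tight pair of type $(n,s)$ and degree $d_{ns}$ whose bundle is stable is regular.
\end{itemize}

Assume (a). By Lemmas \ref{pr} and \ref{split} and induction on the rank, a tight pair which is not regular has degree at least $2d_1$, with equality only for an extension of two line bundles of degree $d_1$. This gives (2). Together with Lemma \ref{pr}, it also gives (1).

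Assume (b). A pair as in (1) has degree at least $d_{ms}$ by Proposition \ref{tight}. This includes the exceptional pairs, since $g\le8$ forces $s=1$. So (1) follows from Lemma \ref{margin}. For (2), suppose that the pair $(E,V)$ is not regular. Then $n,s\ge2$ and $g\ge10$. If $n=s=2$, then $d_4\le2d_1<2d_2$ by Lemma \ref{num}, and we are in case (a). Otherwise, in the notation of Lemma \ref{split}(ii), we have $(u,w)\ne(2,2)$ and
$$d_E\ge d_{u-1}+d_{w-1}\ge b(uw)\ge d_{ns}.$$
The second inequality is strict if $uw=ns$, by Lemma \ref{num}. The third is strict if $uw>ns$, since $ns+1<g$. This contradiction proves (2).

Now let $(E,V)$ be a pair of type $(n,s)$ and degree $d_{ns}$. If it is regular, then (1) applies to all its proper quotient bundles, so $E$ is stable. Conversely, let $E$ be stable. If the pair were not tight, a subbundle of least rank with $\eps(N)\ge s$ would contradict (1). So it is tight, and hence regular by (2). The theorem now follows from Lemma \ref{dictionary}.
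\end{proof}

\begin{remark}
For $n=s=2$, hypothesis (a) is just $d_4\le2d_1$. If $d_4<2d_1$, every quadric containing $\phi_M(C)$ is smooth, because the rulings of a singular one would give two pencils of total degree at most $d_4$. So we recover \cite[Theorem 3.2]{GMN}.
\end{remark}

\section{Curves on K3 surfaces}\label{k3}
Let $S$ be a projective K3 surface. We write $\Pic S$ additively and call a class $X$ {\em moving} if $h^0(X)\ge2$. We use the following standard facts.

\smallskip
(K1) Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mo}. The hyperplanes orthogonal to the classes of square $-2$ divide the set of real classes of positive square into chambers, and the identification can be chosen to make any given chamber the ample cone. A class of square $-2$ which is positive on the ample cone and defines one of its walls is the class of a smooth rational curve \cite[Chapter 8]{Hu}.

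\smallskip
(K2) An irreducible curve $X$ has $X^2\ge-2$. If $X^2\ge0$, its class is generated and $h^0(X)=\frac12X^2+2$. A nef class of positive square is generated unless it has the form $jR+\Gamma$, with $j\ge2$, $R$ an elliptic curve and $\Gamma$ a rational curve. When it is generated, its general member is smooth and irreducible \cite{SD}, \cite[Chapter 2]{Hu}.

\smallskip
(K3) The {\em Mukai vector} $v(G)=(\rk G,c_1(G),\chi(G)-\rk G)$ is additive. If $G$ is slope-stable and $v(G)=(r,c,a)$, then Riemann-Roch and Serre duality give
\begin{equation}\label{mukai}
2ra\le c^2+2.
\end{equation}

(K4) Let $L$ be generated with $L^2>0$, let $C\in|L|$ be smooth, and let $A$ be a generated line bundle on $C$. The {\em Lazarsfeld-Mukai bundle} $F=F_{C,A}$ is the dual of the kernel of $H^0(A)\otimes\cO_S\to A$. It fits into an exact sequence
\begin{equation}\label{lm}
0\to H^0(A)^*\otimes\cO_S\to F\to K\otimes A^*\to0.
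\end{equation}
We have $c_1(F)=L$, $h^0(F^*)=0$ and $h^0(F)=h^0(A)+h^1(A)$. If $h^1(A)>0$, then $F$ is generated outside a finite set. For $C$ general in $|L|$, the Petri map is injective for every generated $A$ such that $F_{C,A}$ is simple. This is the deformation-theoretic part of Lazarsfeld's theorem, and it needs no hypothesis on $\Pic S$ (\cite{Laz}, \cite{Pa}; see also \cite[section 2]{AF}).

\begin{lemma}\label{quot}
Let $F$ be a generically generated bundle on $S$ with $h^0(F^*)=0$, and let $Q\ne0$ be a torsion-free quotient. Then $c_1(Q)$ is effective and non-zero. If $F$ is generated outside a finite set, then $c_1(Q)$ is moving.
\end{lemma}
\begin{proof}
General sections give an injection $\cO_S^{\rk Q}\to Q^{**}$. It is not an isomorphism, since $h^0(F^*)=0$. This proves the first assertion. In the second case $\det Q$ is non-trivial and generated outside a finite set.
\end{proof}

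Lazarsfeld's theorem does not apply directly to the linear systems that we need, because they have reducible members. The next lemma deals with this. The two cases in its proof correspond to those found in rank $2$ by Donagi and Morrison \cite{DM}.

\begin{lemma}\label{petrilemma}
Let $L$ be generated with $L^2>0$. Suppose that, whenever $L=X+Y$ with $X$ and $Y$ moving, the map $H^0(X)\otimes H^0(Y)\to H^0(L)$ is injective and not surjective. Then the general curve in $|L|$ is Petri.
\end{lemma}
\begin{proof}
There are only finitely many such decompositions. So the equation of a general $C\in|L|$ lies in the image of none of these maps. Suppose that the Petri map of a line bundle $A$ on $C$ is not injective. Then $h^0(A),h^1(A)\ge2$, and after removing base points we may assume that $A$ is generated. By (K4), $F=F_{C,A}$ is not simple. Hence it is decomposable or has an endomorphism $\varphi\ne0$ with $\varphi^2=0$.

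If $F=F_1\oplus F_2$, both classes $c_1(F_i)$ are moving by Lemma \ref{quot}. The equation of $C$ is the determinant of the first map in \eqref{lm}. By Laplace expansion, it lies in the image of $H^0(\det F_1)\otimes H^0(\det F_2)$. This is a contradiction.

In the second case, let $Q_1$ be the image of $\varphi$ and let $Q_2$ be its cokernel modulo torsion. Write $r_1$, $r_2$ for their ranks. As $\varphi^2=0$, we have surjections $F\to Q_2\to Q_1$. Both classes $c_1(Q_i)$ are moving, and $L-c_1(Q_1)-c_1(Q_2)$ is effective or zero. So multiplication is injective on $H^0(\det Q_1)\otimes H^0(\det Q_2)$.

Let $U$ be the complement of a finite set, chosen so that $F$ is generated and $Q_1$, $Q_2$ are locally free on $U$. Given sections $\sigma_0,\dots,\sigma_{r_2}$ and $\tau_2,\dots,\tau_{r_1}$ of $F$, put
\begin{align*}
\alpha_i&=\sigma_i\wedge\tau_2\wedge\dots\wedge\tau_{r_1}\in H^0(\det Q_1),\\
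\beta_i&=(-1)^i\sigma_0\wedge\dots\wedge\widehat{\sigma_i}\wedge\dots\wedge\sigma_{r_2}\in H^0(\det Q_2).
\end{align*}
Cramer's rule gives $\sum\beta_i\sigma_i=0$ in $Q_2\otimes\det Q_2$, and hence in $Q_1\otimes\det Q_2$. So $\sum\alpha_i\beta_i=0$, and by injectivity $\sum\alpha_i\otimes\beta_i=0$.

Now let $y\in U$ and suppose that $\sigma_0$ vanishes in the fibre of $Q_2$ at $y$. Choose $\sigma_1,\dots,\sigma_{r_2}$ to give a basis of this fibre. Then $\beta_0(y)\ne0$ and $\beta_i(y)=0$ for $i>0$, so $\alpha_0=0$. Since the $\tau_j$ are arbitrary, $\sigma_0$ maps to zero in $H^0(Q_1)$.

Finally, take a non-zero linear form on $H^0(F)$ which vanishes on the kernel of $H^0(F)\to H^0(Q_1)$. By what we have just shown, the induced map $H^0(F)\otimes\cO_U\to\cO_U$ factors through $Q_2|_U$. This gives a non-zero section of $F^*$ on $U$, hence on $S$, which is again a contradiction.
\end{proof}

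For $p=5$, the lattices in the next proposition are among those used in \cite{FO,LN2}. A recent theorem of I.~Shatova \cite{Sh} shows that, under a numerical condition of Mukai on $(S,L)$, smooth curves in $|L|$ carry no line bundle with negative Brill-Noether number. We need the full Petri condition, and we argue directly.

\begin{proposition}\label{surface}
Let $p\ge3$, $q\ge1$ and $g\ge pq$. There is a K3 surface $S$ with $\Pic S=\ZZ H\oplus\ZZ D$,
$$H^2=2p-4,\qquad D^2=2q-4,\qquad H\cdot D=g+3-p-q,$$
such that
\begin{itemize}
\item[(i)] $D$ is effective, and $H$ and $L:=H+D$ are generated;
\item[(ii)] $H$ is not a sum of two moving classes;
\item[(iii)] the general $C\in|L|$ is a Petri curve of genus $g$ with $H\cdot C=g+p-1-q$.
\end{itemize}
\end{proposition}
\begin{proof}
In the given lattice, $L^2=2g-2$ and $H\cdot L=g+p-1-q$.

{\em The case $q=1$.} Here $D^2=-2$, so the signature is $(1,1)$. In the half of the positive cone containing $L$, take as ample cone the chamber which has $D^\perp$ as a wall and on which $D$ is positive. Then $D$ is a smooth rational curve. The class $2H+(H\cdot D)D$ spans this wall, so it is nef, and it is positive on $H$. Hence the coefficient of $H$ is positive in the class of every irreducible curve other than $D$. In particular, neither $H$ nor $L$ is a sum of two moving classes.

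Both $H$ and $L$ are moving by Riemann-Roch. Removing a component other than $D$ from a member of $|H|$ or $|L|$ leaves a multiple of $D$, so $D$ is the only possible fixed component. Since $H\cdot D>0$ and $L\cdot D=g-p\ge0$, both classes are nef. By (K2) they are generated. Lemma \ref{petrilemma} now gives (iii).

{\em The case $q\ge2$.} Put $\Delta=H-D$. Then
\begin{equation}\label{delta}
\Delta^2=-2(p-2)(q-2)-6-2(g-pq)\le-6.
\end{equation}
So the signature is $(1,1)$ and, since $\Delta$ is primitive, $\Delta^\perp$ is not a wall. We may therefore assume that there is an ample class $P$ with $P\cdot H=P\cdot D>0$. Up to a positive factor, the degree with respect to $P$ is
$$\deg(iH+jD)=i+j.$$
Effective divisors of degree $1$ are reduced and irreducible. By Riemann-Roch and (K2), $H$ and $D$ are generated, with $h^0(H)=p$ and $h^0(D)=q$. This proves (i) and (ii).

A decomposition of $L$ into two moving classes has the form $X_j+X_{1-j}$, where $X_j=D+j\Delta$ and $j\le0$. The function $j\mapsto X_j^2$ is concave, $X_0^2\ge0$, and by \eqref{delta}
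$$X_{-1}^2=2D^2-H^2+2\Delta^2\le-14.$$
So $X_j$ is not the class of an irreducible curve for $j<0$, and the only decomposition is $H+D$. The map
$$\mu:H^0(H)\otimes H^0(D)\longrightarrow H^0(L)$$
is not surjective, since $pq<g+1$. By Lemma \ref{petrilemma}, it remains to prove that $\mu$ is injective. The argument uses only $p,q\ge2$, so by symmetry we may assume $2\le p\le q$.

Define a bundle $T$ by
$$0\to\cO_S(-H)\to H^0(H)^*\otimes\cO_S\to T\to0.$$
It is generated, $h^0(T^*)=0$, $v(T)=(p-1,H,1)$, and $\ker\mu=\Hom(T,\cO_S(D))$. By Lemma \ref{quot}, every non-zero torsion-free quotient of $T$ has degree at least $1$.

Suppose that there is a non-zero map $T\to\cO_S(D)$. Its image has degree $1$, so it is $I_Z(D)$ for a finite subscheme $Z$, of length $z\ge0$. Its kernel $G$ has
$$v(G)=(p-2,\Delta,2-q+z).$$
In particular $G\ne0$ and $\deg G=0$. A saturated subsheaf $G'\subset G$ has $\deg T/G'\ge1$, that is, $\deg G'\le0$. So $G$ is slope-semistable, and it has a filtration whose factors are torsion-free and slope-stable of degree $0$. Write their Mukai vectors as $(r_i,j_i\Delta,-a_i)$. Then
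$$\sum r_i=p-2,\qquad\sum a_i\le q-2,$$
and some $j_i$ is non-zero. By \eqref{mukai},
$$r_ia_i\ge-1-\tfrac12j_i^2\Delta^2.$$
In particular $r_ia_i\ge-1$, so $r_i+a_i\ge0$ for all $i$. Consequently $r_i+a_i\le p+q-4$ for all $i$. As $r_i\le p-2\le q-2$, this gives
$$r_ia_i\le r_i(p+q-4-r_i)\le(p-2)(q-2).$$
But if $j_i\ne0$, then $r_ia_i\ge(p-2)(q-2)+2$ by \eqref{delta}. This contradiction shows that $\mu$ is injective.
\end{proof}

The bundles that we shall restrict to these curves are the rigid bundles of Lazarsfeld and Mukai.

\begin{lemma}\label{bundle}
Let $n\ge2$, $s\ge1$, and let $H$ be a generated class on $S$ with $H^2=2ns-2$ which is not a sum of two moving classes. There is a bundle $F$ of rank $n$ with $c_1(F)=H$ and $h^0(F)=n+s$ such that
\begin{itemize}
\item[(i)] any $n$ linearly independent sections of $F$ have non-zero determinant in $H^0(H)$;
\item[(ii)] if $\Pic S=\ZZ H$, any $m<n$ linearly independent sections are independent in all but finitely many fibres.
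\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{petrilemma}, a general $\Gamma\in|H|$ is a Petri curve of genus $ns$. Let $A$ be a line bundle of least degree on $\Gamma$ with $h^0(A)=n$. It is generated, and $h^1(A)=s$ by \eqref{dr}. Put $F=F_{\Gamma,A}$.

Suppose that $0\ne W\subset H^0(F)$ generates a subsheaf of rank less than $n$, with saturation $G$. Then $c_1(F/G)$ is moving by Lemma \ref{quot}, so $h^0(\det G)=1$. The rational map from $S$ to the Grassmannian defined by $W\otimes\cO_S\to G$ is therefore constant. As no non-zero element of $W$ vanishes identically, $\dim W=\rk G$. This proves (i). If $\Pic S=\ZZ H$, then $c_1(G)=0$, so $G=W\otimes\cO_S$. Since $F/G$ is torsion-free, (ii) follows.
\end{proof}

\section{Petri curves of arbitrary genus}\label{petri}
We can now prove the main results.

\begin{lemma}\label{exist}
Let $n\ge2$, $s\ge1$ and $1\le q\le\frac g{ns+1}$. The Petri curves given by Proposition \ref{surface} for $p=ns+1$ carry a regular pair of type $(n,s)$ and degree $g+ns-q$.
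\end{lemma}
\begin{proof}
Take $F$ as in Lemma \ref{bundle}, and put $E=F|_C$ and $V=H^0(F)$. Then $d_E=H\cdot C=g+ns-q$. The restriction $H^0(H)\to H^0(\det E)$ is injective, since its kernel is $H^0(-D)=0$. So any $n$ linearly independent elements of $V$ have non-zero determinant on $C$. Hence $V\to H^0(E)$ is injective and $(E,V)$ is regular.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$, $s\ge1$ and $g>ns$.
\begin{itemize}
\item[(i)] On every Petri curve of genus $g$, $B(n,d,n+s)=\emptyset$ for $d<g+ns-\left[\frac g{ns+1}\right]$.
\item[(ii)] There is a Petri curve of genus $g$ on which $B(n,d,n+s)\ne\emptyset$ for all $d\ge g+ns-\left[\frac g{ns+1}\right]$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) is contained in Proposition \ref{lower}. For (ii), apply Lemma \ref{exist} with $q=\left[\frac g{ns+1}\right]$, and then Proposition \ref{alld}.
\end{proof}

\begin{remark}
Each stable bundle $E'$ obtained in (ii) contains $E$, so $(E',V)$ is regular. Since $E'$ is also stable, the coherent system $(E',V)$ is $\alpha$-stable for all $\alpha>0$. Theorem \ref{main} therefore holds for the loci $U(n,d,n+s)$ of \cite[section 6]{GMN} as well.
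\end{remark}

\begin{theorem}\label{main2}
Let $g\ge2$, $n\ge2$, $s\ge1$ and $d\le2g-2$. There is a Petri curve of genus $g$ with $B(n,d,n+s)\ne\emptyset$ if and only if either
\begin{itemize}
\item[(a)] $d\ge g+ns-\left[\frac g{ns+1}\right]$, or
\item[(b)] $d=2g-2$, $g=ns\ne4$ and $s\ge2$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that the locus is non-empty. By Proposition \ref{lower}, either (a) holds, or $g=ns$, $d=2g-2$ and $s\ge2$. In the second case, suppose $g=4$. Then $n=s=2$ and $d=6=2d_1$. A stable bundle of this degree has no line subbundle with two sections, so Lemma \ref{pr} gives $d\ge d_4=8$, which is false.

Conversely, (a) and $d\le2g-2$ imply $g>ns$, so Theorem \ref{main} applies. Assume (b). Take a K3 surface with $\Pic S=\ZZ H$, where $H$ is ample and $H^2=2g-2$. Let $C\in|H|$ be a Petri curve and let $F$ be as in Lemma \ref{bundle}. Put $E=F|_C$ and $V=H^0(F)$. We show that $E$ is stable with $n+s$ sections.

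By Lemma \ref{bundle}(ii), $V\to H^0(E)$ is injective, and $\eps(N)\le0$ whenever $\rk N\le n-2$. If $\rk N=n-1$, then $\eps(N)\le1$. Indeed, otherwise $V_N$ contains a subspace $W$ of dimension $n+1$. Every element of $\bigwedge^nW$ is decomposable, so $\bigwedge^nW\to H^0(H)$ is injective by Lemma \ref{bundle}(i). But its image lies in the line spanned by the equation of $C$, which is absurd. As $s\ge2$, it follows that $(E,V)$ is tight.

Let $Q$ be a quotient bundle of $E$ of rank $m$, $0<m<n$. If $m=1$, then $h^0(Q)\ge s$, so $d_Q\ge d_{s-1}=g+s-1-n$. Since $g\ne4$, we obtain
$$nd_Q-(2g-2)\ge(n-1)(ns-n-2)>0.$$
If $m\ge2$, then $Q$ is tight of excess at least $s$, and we apply Proposition \ref{tight}. If $Q$ is exceptional, its slope is $\frac{g+2}2>\frac{2g-2}3\ge\frac{2g-2}n$. Otherwise its slope is at least $\frac{f(ms)}m>\frac{f(g)}n>\frac{2g-2}n$. So $E$ is stable.
\end{proof}

\section{The case $n=2$}\label{rank2}
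Serre duality identifies $B(2,d,k)$ with $B(2,4g-4-d,k-d+2g-2)$, so in rank $2$ we may assume $d\le2g-2$. The cases $k\le2$ are well known (see \cite{BGMN}). The following special case of Theorem \ref{main2} covers all the others.

\begin{corollary}\label{allk}
Let $k\ge3$ and $d\le2g-2$. There is a Petri curve of genus $g$ with $B(2,d,k)\ne\emptyset$ if and only if
$$d\ge g+2k-4-\left[\frac g{2k-3}\right],$$
or $d=2g-2$ and $g=2k-4\ge6$.\qed
\end{corollary}

In particular, for every $g\ge5$ there are Petri curves with $B(2,d_4,4)\ne\emptyset$, although the expected dimension of this locus is $5-4\left[\frac g5\right]$. The case $g=10$ is \cite[Theorem 4.1(ii)]{GMN}. The case $g=11$ settles the question left open in \cite[Remark 5.4 and section 7]{GMN}.

\begin{corollary}\label{cliff}
For $g\ge4$, the least value of $\Clt$ on Petri curves of genus $g$ is
$$\min\left\{\left[\frac{g-1}2\right],\ \frac12\left(g-\left[\frac g5\right]\right)\right\}.$$
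There is a Petri curve of genus $g$ with $\Clt<\Cl$ if and only if $g=11$, $g=13$ or $g\ge15$.
\end{corollary}
\begin{proof}
On any curve of genus $g\ge4$,
$$\min\left\{\Cl,\tfrac12d_4-2\right\}\le\Clt\le\Cl$$
by \cite[Theorem 5.2]{LN1} (for the upper bound, take $A\oplus A$ with $A$ computing $\Cl$). On a Petri curve, the left-hand side is the number in the statement. It is less than $\Cl=\left[\frac{g-1}2\right]$ exactly for the genera listed. For these, Theorem \ref{main} gives a Petri curve with $B(2,d_4,4)\ne\emptyset$, and so with $\Clt\le\frac12d_4-2$.
\end{proof}

Finally, we show that the intermediate thresholds occur too. The proof adapts to our surfaces the method used by Bakker and Farkas \cite{BF} in Picard number $1$.

\begin{theorem}\label{threshold}
Let $g\ge10$ and $g+4-\left[\frac g5\right]\le e\le g+2$. There is a Petri curve of genus $g$ on which
$$B(2,d,4)\ne\emptyset\Longleftrightarrow d\ge e.$$
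\end{theorem}
\begin{proof}
Put $q=g+4-e\ge2$. The smallest value of $e$ is covered by Theorem \ref{main}, so we may assume $g\ge5q+5$. Take $S$ and $C$ as in Proposition \ref{surface} with $p=5$, and keep the notation $\Delta$ and $\deg$ from its proof. Then
$$H^2=6,\qquad H\cdot D\ge4q+3,\qquad H\cdot L=e,\qquad D\cdot L=2g-2-e.$$
It follows that $\Delta^2<-8$, and that $2H-D$, $2D-H$, $3H-D$ and $3D-H$ all have square less than $-2$. The square is concave along the classes of any fixed degree. So every effective class of degree at most $2$ is a combination of $H$ and $D$ with non-negative coefficients.

By Lemma \ref{exist}, $C$ carries a regular pair of type $(2,2)$ and degree $e$. Every quotient line bundle of such a pair has at least three sections, and hence degree at least $d_2\ge\frac23g+2>\frac{e+1}2$. So its bundle is stable, as is any bundle of rank $2$ and degree $e+1$ containing it. Tensoring by effective line bundles gives $B(2,d,4)\ne\emptyset$ for all $d\ge e$.

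A bundle in $B(2,d,4)$ with $d<e\le2d_1$ has no line subbundle with two sections, so it gives a regular pair. We may pass to the subsheaf generated by the sections. It therefore remains to prove that $d_E\ge e$ for every regular pair $(E,V)$ of type $(2,2)$ such that $V$ generates $E$.

Let $F$ be the dual of the kernel of $V\otimes\cO_S\to E$. Then $h^0(F^*)=0$, and there is an exact sequence
$$0\to V^*\otimes\cO_S\to F\to K\otimes E^*\to0.$$
So $F$ is generically generated, and $v(F)=(4,2L,a)$ with $a=2g+2-d_E$.

Suppose first that $F$ is slope-semistable. Its stable factors have slope $1$, so their Mukai vectors have the form $\left(r_i,\frac12(r_iL+t_i\Delta),a_i\right)$, where $t_i\equiv r_i\bmod2$, $\sum r_i=4$ and $\sum t_i=0$. By \eqref{mukai},
$$a=\sum a_i\le g-1+\sum\frac{t_i^2\Delta^2+8}{8r_i}.$$
The terms with $r_i$ odd are negative. There are at most two terms with $r_i$ even, and each is at most $\frac12$. Hence $a\le g$ and $d_E\ge g+2\ge e$.

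Otherwise, let $F_1$ be the maximal destabilising subsheaf and put $F_2=F/F_1$. By Lemma \ref{quot}, $c_1(F_2)$ is effective and non-zero. So $\rk F_1<\deg F_1\le3$.

Suppose that $F_1$ is a line bundle. Then $c_1(F_2)$ is one of $H$, $D$, $2H$, $L$, $2D$, and therefore $c_1(F_1)\cdot L\ge2\min\{e,2g-2-e\}$. As $\deg F_1>0$, the map $F_1\to K\otimes E^*$ is non-zero. It gives a non-zero map $E\to K\otimes F_1^*|_C$. Hence
$$d_2\le2g-2-c_1(F_1)\cdot L\le|2g-2-2e|=|2q-10|.$$
This is impossible, since $2\le q<\frac g5$, $g\ge15$ and $d_2\ge\frac23g+2$.

So $F_1$ and $F_2$ have rank $2$ and degrees $3$ and $1$. The first is stable because it is semistable of odd degree, and the second is stable by Lemma \ref{quot}. Write $c_1(F_2)=X$ and $c_1(F_1)=X+2Y$, where $\{X,Y\}=\{H,D\}$. By \eqref{mukai},
$$a\le\tfrac14\left((X+2Y)^2+X^2+4\right)=\tfrac12X^2+1+Y\cdot L.$$
If $X=H$, this says that $d_E\ge e$. If $X=D$, it says that $d_E\ge g-1$, and it is enough to show that $q\ge5$.

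In this last case, the inclusion $F_2^*\subset F^*\subset V\otimes\cO_S$ defines a linear map $\bigwedge^2V\to H^0(D)$. It sends $\sigma_1\wedge\sigma_2$ to the determinant of the map $F_2^*\oplus\cO_S^2\to V\otimes\cO_S$ given by the inclusion and by $\sigma_1,\sigma_2$. No non-zero section of $D$ vanishes on $C$, since $h^0(-H)=0$. So at a general point $y\in C$ the fibre of $F_2^*$ injects into $V$, and its image is the kernel of $V\to E_y$. As $(E,V)$ is regular, our linear map kills no non-zero decomposable vector. The argument of Lemma \ref{pr} now gives $q=h^0(D)\ge5$.
\end{proof}

\begin{remark}
Suppose $d_4<2d_1$, and let $d_{\min}$ be the least degree of a semistable bundle of rank $2$ with $4$ sections. By \cite[Remark 2.7]{GMN}, $d_4\le d_{\min}\le2d_1$. Theorem \ref{threshold} shows that every value up to $g+2$ in this range occurs on a Petri curve. The only other value is $2d_1=g+3$ for $g$ odd, and this occurs on the general curve by \cite{BF}.
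\end{remark}

\begin{thebibliography}{99}
\bibitem{AF} M.~Aprodu and G.~Farkas, {\em Green's conjecture for curves on arbitrary K3 surfaces}, Compositio Math. 147 (2011), 839--851.
\bibitem{BF} B.~Bakker and G.~Farkas, {\em The Mercat conjecture for stable rank 2 vector bundles on generic curves}, arXiv:1511.03253.
\bibitem{BBN} U.~N.~Bhosle, L.~Brambila-Paz and P.~E.~Newstead, {\em On coherent systems of type $(n,d,n+1)$ on Petri curves}, Manuscripta Math. 126 (2008), 409--441.
\bibitem{BGMN} S.~B.~Bradlow, O.~Garc\'{\i}a-Prada, V.~Mu\~noz and P.~E.~Newstead, {\em Coherent systems and Brill-Noether theory}, Internat. J. Math. 14 (2003), 683--733.
\bibitem{DM} R.~Donagi and D.~R.~Morrison, {\em Linear systems on K3 sections}, J. Differential Geom. 29 (1989), 49--64.
\bibitem{FO} G.~Farkas and A.~Ortega, {\em The maximal rank conjecture and rank two Brill-Noether theory}, Pure Appl. Math. Q. 7 (2011), 1265--1295.
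\bibitem{Fe} S.~Feyzbakhsh, {\em An effective restriction theorem via wall-crossing and Mercat's conjecture}, Math. Z. 301 (2022), 4175--4199.
\bibitem{GMN} I.~Grzegorczyk, V.~Mercat and P.~E.~Newstead, {\em Stable bundles of rank 2 with 4 sections}, Internat. J. Math. 22 (2011), 1743--1762; arXiv:1006.1258.
\bibitem{Hu} D.~Huybrechts, {\em Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{LN1} H.~Lange and P.~E.~Newstead, {\em Clifford indices for vector bundles on curves}, in: Affine Flag Manifolds and Principal Bundles, Birkh\"auser, 2010, 165--202.
\bibitem{LN2} H.~Lange and P.~E.~Newstead, {\em Bundles of rank 2 with small Clifford index on algebraic curves}, arXiv:1105.4367.
\bibitem{Laz} R.~Lazarsfeld, {\em Brill-Noether-Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.
\bibitem{Mo} D.~R.~Morrison, {\em On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.
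\bibitem{Mu} S.~Mukai, {\em Curves and Grassmannians}, in: Algebraic Geometry and Related Topics (Inchon, 1992), International Press, 1993, 19--40.
\bibitem{PR} K.~Paranjape and S.~Ramanan, {\em On the canonical ring of a curve}, in: Algebraic Geometry and Commutative Algebra, Vol.~II, Kinokuniya, 1988, 503--516.
\bibitem{Pa} G.~Pareschi, {\em A proof of Lazarsfeld's theorem on curves on K3 surfaces}, J. Algebraic Geom. 4 (1995), 195--200.
\bibitem{SD} B.~Saint-Donat, {\em Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.
\bibitem{Sh} I.~Shatova, {\em Brill--Noether generality of curves and K3 surfaces}, arXiv:2601.14709.
\bibitem{T} M.~Teixidor i Bigas, {\em Brill-Noether theory for stable vector bundles}, Duke Math. J. 62 (1991), 385--400.
\bibitem{Voi} C.~Voisin, {\em Sur l'application de Wahl des courbes satisfaisant la condition de Brill-Noether-Petri}, Acta Math. 168 (1992), 249--272.
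\end{thebibliography}

\end{document}
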